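\documentclass[10pt,journal]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Randomized Nomographic Functions: The Shuffle Model Is Universal for Pure Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network of anonymous nodes is considered in which an untrusted fusion center observes the sum of locally randomized integer vectors. This is the shuffle model of differential privacy. It was recently shown to be as powerful as a trusted curator if privacy may fail with small probability. For pure differential privacy, which tolerates no such failure, no comparable result was known. We prove that every symmetric $\varepsilon$-differentially private mechanism on finite alphabets can be realized in the shuffle model with the same $\varepsilon$ and with an output distribution arbitrarily close to the original one. All nodes run the same program and share no randomness. The cost is polynomial whenever the mechanism can be sampled by polynomial-size branching programs. The proof writes an arbitrary symmetric function as a post-processed sum of randomly pre-processed inputs, such that inputs with equal function values make every observation equally likely up to a factor $1\pm2^{-\lambda}$. The sum is first formed over the ternary field and is then carried to the integers by a shaped nested lattice code. The results extend to the Gaussian multiple-access channel at every signal-to-noise ratio.
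\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{tatistics} of sensitive data are often collected by a fusion center (FC) that the data owners do not trust. Differential privacy \cite{DMNS} limits what the FC may learn: replacing one input may change the probability of any event by at most a factor $e^\varepsilon$. This is \emph{pure} differential privacy. The weaker \emph{approximate} notion also permits an additive error $\delta>0$, and hence rare observations that expose an input completely.

The best accuracy is obtained in the \emph{central} model, where a trusted curator sees all inputs. The \emph{shuffle} model \cite{Prochlo,CSUZZ} replaces the curator by an anonymous channel. Each node sends some messages, and the FC learns how often each message was sent. A basic question about this model is whether it is weaker than the central one. For approximate privacy, Bitansky, Erabelli, Garg, and Ishai \cite{BEGI} recently showed that it is not. They compute arbitrary functions with statistical security, and the statistical error becomes the parameter $\delta$. For pure privacy, protocols with central accuracy were known for summation and tasks derived from it \cite{GGKMPV,CY,GKM}. To our knowledge, the general question has remained open.

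This paper answers it: under pure differential privacy, too, the shuffle model can do everything that a trusted curator can do for anonymous nodes.

Our starting point is that a shuffler adds histograms, so that a shuffle protocol is a randomized \emph{nomographic} function $\psi(\sum_i\varphi(s_i))$. Goldenbaum, Boche, and Sta\'nczak \cite{GBS} compute general functions over an additive channel in two layers. Pre- and post-processing reduce the function to sums over a finite field, and a nested lattice code matches these sums to the real addition of the channel. Our scheme has two similar layers with a different objective. In \cite{GBS}, they ensure that the FC learns at least the function value. Here, they must also ensure that it learns nothing more, even from the least likely observations. Both layers achieve this by letting the nodes imitate the revealing observations, independently of the inputs and far more often than they occur by accident.

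\subsection{Related Work and Paper Organization}
Secure summation over an anonymous channel goes back to \cite{IKOS}. Halevi, Ishai, Kushilevitz, and Rabin \cite{HIKR} introduced randomized nomographic representations over abelian groups under the name \emph{additive randomized encodings}. They reduced general functions to a two-party gate by garbling, and realized the gate under computational assumptions. The assumptions were weakened in \cite{BEG} and removed in \cite{BEGI}, which is the work closest to ours. We use the garbling reduction of \cite{HIKR}. The first step of our gate, in which a leaky gate is improved by secret sharing, follows the approach of \cite{BEG,BEGI} and is not claimed as new. What we add is the passage from statistical closeness to closeness of all likelihood ratios, and a way to preserve it when the nodes have no identities.

Flooding the tails of a histogram to obtain pure privacy appears in \cite{GGKMPV,GKM}, and \cite{CY} obtains pure privacy from modular aggregation. Our lattice code belongs to this line of ideas. Secure computation with an unknown set of participants is studied, with correlated randomness, in \cite{BIK}. Work on secure over-the-air computation such as \cite{FBS,MW} protects the data against an eavesdropper, whereas our adversary is the FC.

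Two restrictions of the shuffle model are known to rule out universality. With one message per node, pure privacy is no more powerful than local randomization \cite{BC}. If privacy must survive the loss of a constant fraction of the nodes, there are exponential separations from the central model \cite{BCJM,CU}. Like \cite{BEGI}, we impose neither restriction.

Section~\ref{sec:model} states the problem, and Section~\ref{sec:nomo} collects definitions and tools. The two layers are constructed in Section~\ref{sec:scheme}. Section~\ref{sec:results} contains the main theorems and discusses them, and Section~\ref{sec:conclusion} closes the paper. The longer proofs are in the Appendix.

\subsection{Notational Remarks}
We write $\N_0$ for the nonnegative integers, $\F_3$ for the field with three elements, $\oplus$ for addition modulo two, and $\omega=e^{2\pi\mathrm{i}/3}$. For finite measures $P,Q$, the relation $P\approx_\alpha Q$ means
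\[
e^{-\alpha}Q(E)\le P(E)\le e^{\alpha}Q(E)\quad\text{for all events }E.
\]
In this relation, a random variable stands for its law. The total variation distance is $d_{\mathrm{TV}}$. A function has \emph{size} $S$ if each of its output bits is computed by a deterministic branching program with at most $S$ vertices. Every function of finitely many bits has finite size, and functions computable in logarithmic space or in $\mathsf{NC}^1$ have polynomial size.

\section{Network Model \& Problem Statement}\label{sec:model}
There are $N\ge2$ nodes, and $N$ is known. Node $i$ holds $s_i\in\mathcal S=\{0,1\}^b$, and $\ve s=(s_1,\dots,s_N)$. Every node applies the same randomized \emph{pre-processing function}
\[
\varphi:\mathcal S\to\{0,\dots,L\}^d
\]
with its own independent coins. The FC observes
\begin{equation}\label{eq:sum}
Y(\ve s)=\sum_{i=1}^N\varphi(s_i)\in\N_0^d
\end{equation}
and outputs $\psi(Y(\ve s))$ for a \emph{post-processing function} $\psi$. We call $(\varphi,\psi)$ a \emph{shuffle protocol} of \emph{cost} $dL$. The nodes follow the protocol, and the FC is computationally unbounded.

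\begin{remark}
Read the $j$th entry of $\varphi(s_i)$ as the number of copies of the message $j\in\{1,\dots,d\}$ sent by node $i$. A uniformly shuffled list of all messages is then equivalent to its histogram \eqref{eq:sum}. So this is the multi-message model of \cite{CSUZZ}, with at most $dL$ messages per node.
\end{remark}

\begin{definition}
A \emph{mechanism} $M$ assigns a probability law $M(\ve s)$ to every $\ve s\in\mathcal S^N$. It is \emph{$\varepsilon$-differentially private} ($\varepsilon$-DP) if $M(\ve s)\approx_\varepsilon M(\ve s')$ whenever $\ve s$ and $\ve s'$ differ in one entry. It is \emph{symmetric} if $M(\ve s)$ does not depend on the order of the entries. A shuffle protocol is $\varepsilon$-DP if $\ve s\mapsto Y(\ve s)$ is.
\end{definition}

Given a symmetric $\varepsilon$-DP mechanism with outputs in $\{0,1\}^\ell$, we seek an $\varepsilon$-DP shuffle protocol with almost the same output law. Symmetry is necessary because \eqref{eq:sum} is symmetric. There are three difficulties.
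\begin{enumerate}
\item[(i)] A statistically secure encoding may expose an input with some small probability $\delta$. Mixing in uniform noise helps if $\delta$ is small compared with the inverse size of the encoding alphabet, but this alphabet grows as $\delta$ shrinks.
\item[(ii)] The nodes have no identities. If they draw roles at random, some roles stay vacant and others are taken twice.
\item[(iii)] Integer sums have extreme values. A total of zero, for instance, determines every summand.
\end{enumerate}

\section{Randomized Nomographic Functions}\label{sec:nomo}
The following notion replaces the statistical security of \cite{HIKR,BEGI} by a bound on all likelihood ratios.

\begin{definition}\label{def:rep}
Let $f:\mathcal S^N\to\{0,1\}^\ell$, and let $\mathbb G$ be $\F_3^d$ or $\N_0^d$. A \emph{$\lambda$-representation} of $f$ over $\mathbb G$ consists of a randomized map $\varphi:\mathcal S\to\mathbb G$ and a map $\psi$ with the following property. There are laws $Q_z$, indexed by the values $z$ of $f$, such that for every $\ve s$ the sum $Y(\ve s)=\sum_i\varphi(s_i)$, formed in $\mathbb G$, satisfies
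\[
\Pr[\psi(Y(\ve s))\ne f(\ve s)]\le2^{-\lambda},\qquad
Y(\ve s)\approx_{2^{-\lambda}}Q_{f(\ve s)}.
\]
\end{definition}

Throughout, $\lambda$ and $\mu$ are positive integers. We use the next rules freely. They follow by multiplying, summing, or integrating the defining inequalities.

\begin{lemma}\label{lem:rules}
The relation $\approx$ has the following properties.
\begin{enumerate}
\item If $P\approx_\alpha Q$ and $Q\approx_{\alpha'}R$, then $P\approx_{\alpha+\alpha'}R$.
\item If $P\approx_\alpha Q$ and $P'\approx_{\alpha'}Q'$, then $P\otimes P'\approx_{\alpha+\alpha'}Q\otimes Q'$.
\item Passing both measures through the same channel preserves $\approx_\alpha$.
\item If $P_j\approx_\alpha Q_j$ for all $j$, then $\sum_jp_jP_j\approx_\alpha\sum_jp_jQ_j$ for all weights $p_j\ge0$.
\end{enumerate}
\end{lemma}

The only cryptographic result we need is perfect garbling of branching programs.

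\begin{theorem}[Feige--Kilian--Naor \cite{FKN}, Ishai--Kushilevitz \cite{IK97,IK02}]\label{thm:garble}
Let $g:\{0,1\}^n\to\{0,1\}^\ell$ have size $S$. There are jointly distributed random \emph{labels} $K_{t,e}\in\{0,1\}^w$, for $1\le t\le n$ and $e\in\{0,1\}$, with $w$ polynomial in $n,\ell,S$, such that for every $y\in\{0,1\}^n$ the string
\[
K(y)=(K_{1,y_1},\dots,K_{n,y_n})
\]
determines $g(y)$, and the law of $K(y)$ depends on $y$ only through $g(y)$. Given the branching programs, sampling and decoding take polynomial time.
\end{theorem}

The scheme can now be outlined. One node garbles the desired function. The labels that belong to the inputs of the other nodes are delivered to the FC through sums over $\F_3$. These sums are in turn computed over the integers.

\section{Private Computation of Symmetric Functions Over the Adder Channel}\label{sec:scheme}

\subsection{Data Pre- and Post-Processing}

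\subsubsection{A Selection Gate}
Suppose one node offers two bits $m_0,m_1$ and another holds a choice bit $c$. The FC is to learn $m_c$, but neither $c$ nor $m_{1-c}$.

\begin{lemma}\label{lem:gate}
For every $\mu$ there are $d_0=O(\mu^2\log(\mu+1))$, randomized maps $\varphi_{\mathrm{off}}:\{0,1\}^2\to\F_3^{d_0}$ and $\varphi_{\mathrm{ch}}:\{0,1\}\to\F_3^{d_0}$, and laws $R_0,R_1$ such that, with independent coins,
\[
\varphi_{\mathrm{off}}(m_0,m_1)+\varphi_{\mathrm{ch}}(c)\approx_{2^{-\mu}}R_{m_c}
\]
for all $m_0,m_1,c$. A fixed decoder recovers $m_c$ from this sum with error probability at most $2^{-\mu}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:gate}.
\end{proof}

The lemma resolves difficulty (i). Its proof starts from a gate whose leakage is bounded by an exponentially small multiple of one explicit law $\Lambda$. With constant probability, the nodes jointly produce a sample of $\Lambda$ on purpose, which hides the leakage. They cannot coordinate, however, and one node may do so while the other does not. For this reason each node runs the gate on a random \emph{decoy} input. Its true input influences a single extra symbol, which either node can erase.

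\subsubsection{Anonymous Addressing}\label{sec:address}
Let $f:\mathcal S^N\to\{0,1\}^\ell$ be symmetric. Put $n=N^2(b+1)$ and split $y\in\{0,1\}^n$ into blocks of $b+1$ bits, indexed by the \emph{addresses} $0,\dots,N^2-1$. If exactly $N$ blocks begin with $1$, let $g(y)$ be the value of $f$ on the remaining $b$ bits of these blocks. Otherwise let $g(y)=0^\ell$. A given bit of the $i$th such block can be found by counting, so the size of $g$ is polynomial in $N$, $b$, and the size of $f$. Apply Theorem~\ref{thm:garble} to $g$. Fix an extension field $\mathbb K$ of $\F_3$ with $N^2\le|\mathbb K|<3N^2$, and distinct elements $\xi_0,\dots,\xi_{N^2-1}\in\mathbb K$.

The scheme consists of independent \emph{rounds}, all transmitted at once. In a round, each node draws a uniform address. A node with input $s$ and address $j$ regards $(1,s)$ as block $j$ of $y$. A node with address $0$ is a \emph{coordinator} and samples the labels $K_{t,e}$. Each node then forms an \emph{inner vector} over $\F_3$ with three parts. Bits are written as $0,1\in\F_3$, and entries not mentioned are zero.

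\begin{enumerate}
\item[(a)] \emph{Own labels.} A coordinator writes the labels selected by its own block $0$.
\item[(b)] \emph{Default labels.} There is one field for each address $k\ge1$. A coordinator writes into it the labels selected by an all-zero block $k$. A node with address $k$ writes a uniform vector.
\item[(c)] \emph{Selected labels.} For each address $k\ge1$, each position $t$ of block $k$, and each of the $w$ bit positions of a label, there is one copy of the gate of Lemma~\ref{lem:gate}. A coordinator offers the corresponding bits of $K_{t,0}$ and $K_{t,1}$. A node with address $k$ chooses $y_t$. Each coordinate of each such gate is carried by a vector in $\mathbb K^{N-1}$. A node with address $0$ or $k$ writes $(0,\dots,0,x)$, where $x\in\F_3$ is its contribution to that coordinate. A node with address $j\notin\{0,k\}$, called an \emph{outsider} for $k$, writes
\begin{equation}\label{eq:vdm}
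U\cdot(1,\xi_j,\dots,\xi_j^{N-2})
\end{equation}
with a fresh uniform $U\in\mathbb K$.
\end{enumerate}

Part (c) handles vacant addresses. If all addresses are distinct, then $N-2$ outsiders leave the last coordinate recoverable, while $N-1$ outsiders erase everything. A gate therefore opens only if both of its participants are present.

It remains to handle repeated addresses. Let $d_1$ be the dimension of the inner vector over $\F_3$. For each of its coordinates, the node draws a uniform \emph{key} $v\in\F_3^\kappa$ and adds the \emph{mask} $v_1^2+\dots+v_\kappa^2$ to that coordinate. A node with address $j$ finally transmits
\begin{itemize}
\item the $j$th unit vector of $\F_3^{N^2}$;
\item a table with $N^2$ rows, which has the node's $d_1$ keys in row $j$ and is zero elsewhere;
\item the masked inner vector.
\end{itemize}
With distinct addresses, the FC reads all keys and removes the masks. If two nodes share a row, it sees only the sum of their keys, and the masks make the whole inner sum almost uniform. This resolves difficulty (ii).

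\begin{lemma}\label{lem:field}
Let $f$ be symmetric of size $S$. For every $\lambda$, a suitable choice of $\mu$, $\kappa$, and the number of rounds yields a $\lambda$-representation of $f$ over $\F_3^d$, with $d$ polynomial in $N,b,\ell,S,\lambda$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:field}.
\end{proof}

\subsection{Nested Lattice Coding}
To compute a sum in $\F_3$ over the integers, we use the nested pair $3\mathbb Z\subset\mathbb Z$. A symbol $c$ is represented by a point of the coset $c+3\mathbb Z$, and the FC reduces the received sum modulo $3$, as in \cite{NG,GBS}. For privacy, the point is chosen at random from a law whose tails do not depend on $c$.

We identify a measure on $\N_0$ with its generating polynomial. For an integer $a\ge1$, let $L=6a$ and
\begin{equation}\label{eq:BH}
B(t)=\Bigl(\frac{1+t}2\Bigr)^{6a},\qquad H(t)=t^a\Bigl(\frac{1+t}2\Bigr)^{4a}.
\end{equation}
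These are two binomial laws with the same center, and $B$ has the wider support. For $c\in\F_3$ and $0<\gamma<1$, let $\pi_c$ be the probability law on $\{0,\dots,L\}$ proportional to
\begin{equation}\label{eq:shape}
\tilde\pi_c[z]=\gamma B[z]+3(1-\gamma)H[z]\,\ind\{z\equiv c \bmod 3\},
\end{equation}
where $P[z]$ denotes the coefficient of $t^z$ in $P$. The next lemma resolves difficulty (iii).

\begin{lemma}\label{lem:lattice}
For every $\mu$ there are $\gamma$, $a=O(N(\mu+\log N))$, and laws $C_0,C_1,C_2$ with the following property. If $Z_i\sim\pi_{c_i}$ are independent and $c=c_1+\dots+c_N$ in $\F_3$, then
\[
\Pr\Bigl[\sum_iZ_i\not\equiv c\bmod3\Bigr]\le2^{-\mu},\qquad \sum_iZ_i\approx_{2^{-\mu}}C_c.
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:lattice}.
\end{proof}

\section{Achievable Privacy and Accuracy}\label{sec:results}

\subsection{Symmetric Functions}
Combining the two layers gives the first main result.

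\begin{theorem}\label{thm:function}
Every symmetric function $f:\mathcal S^N\to\{0,1\}^\ell$ has, for every $\lambda$, a $\lambda$-representation over $\N_0^d$. If $f$ has size $S$, the resulting shuffle protocol has cost polynomial in $N,b,\ell,S,\lambda$.
\end{theorem}
\begin{proof}
Take a $(\lambda+1)$-representation over $\F_3^d$ from Lemma~\ref{lem:field}. Each node replaces each coordinate $c$ of its vector by an independent sample of $\pi_c$, where Lemma~\ref{lem:lattice} is applied with $\mu=\lambda+1+\lceil\log_2d\rceil$. The FC reduces modulo $3$ and then decodes. The error probability is at most $2^{-\lambda-1}+d2^{-\mu}\le2^{-\lambda}$.

Condition on the ternary vectors of all nodes, and let $(c_1,\dots,c_d)$ be their sum. The integer sum is then $\approx_{d2^{-\mu}}C_{c_1}\otimes\dots\otimes C_{c_d}$. This product law is the output of a fixed channel whose input is the ternary sum. The privacy claim now follows from Lemma~\ref{lem:rules}.
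\end{proof}

\begin{remark}
Neither error in Definition~\ref{def:rep} can be set to zero, even for the parity of $N$ bits. Let $p_0,p_1$ be the generating polynomials of $\varphi(0),\varphi(1)$, and compare the all-zero input with an input that has two ones. Equal laws would give $p_0^N=p_0^{N-2}p_1^2$, hence $p_0=p_1$, and nothing could be computed. A bounded likelihood ratio gives equal supports. The lexicographically largest points $z_0,z_1$ in the supports of $p_0,p_1$ then satisfy $Nz_0=(N-2)z_0+2z_1$. So $z_0=z_1$, and the observation $Nz_0$ is possible under every input.
\end{remark}

\subsection{Differentially Private Mechanisms}
A \emph{$\delta$-sampler} for $M$ is a function $F:\mathcal S^N\times\{0,1\}^\rho\to\{0,1\}^\ell$ such that, for uniform $r$ and every $\ve s$, the law of $F(\ve s,r)$ is within total variation distance $\delta$ of $M(\ve s)$. By dyadic rounding, every mechanism has a $\delta$-sampler for every $\delta>0$.

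\begin{theorem}\label{thm:dp}
Let $\varepsilon>0$ and $0<\beta<1$, and let $M$ be a symmetric $\varepsilon$-DP mechanism with outputs in $\{0,1\}^\ell$. There is an $\varepsilon$-DP shuffle protocol with
\[
d_{\mathrm{TV}}\bigl(\psi(Y(\ve s)),M(\ve s)\bigr)\le\beta\quad\text{for all }\ve s\in\mathcal S^N.
\]
If $M$ has a $\delta$-sampler of size $S$ that uses $\rho$ random bits, where
\begin{equation}\label{eq:delta}
\delta\le(1-e^{-\varepsilon})\beta^2\,4^{-\ell}/144,
\end{equation}
then the cost is polynomial in $N,b,\ell,S,\rho,\log(1/\beta)$, and $\log(1+1/\varepsilon)$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:dp}.
\end{proof}

\begin{remark}
If the nodes know their indices, symmetry can be dropped. Node $i$ uses $(i,s_i)$ as its input, and the sorting step in Appendix~\ref{app:dp} restores the original order.
\end{remark}

In the first two examples below, $\varepsilon\le1$. Their samplers consist of counting, sorting, table lookup, iterated addition, multiplication, and comparison on numbers with polynomially many bits, so they have polynomial size.

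\begin{example}[Selection]
Each node votes for a subset of $D$ candidates. The exponential mechanism \cite{MT} is $\varepsilon$-DP and, with probability $0.99$, returns a candidate within $O(\varepsilon^{-1}\log D)$ votes of the best. Theorem~\ref{thm:dp} gives the same guarantee with probability $0.98$ under pure privacy in the shuffle model, at a cost polynomial in $N$, $D$, and $\log(1+1/\varepsilon)$. Thus $O(\varepsilon^{-1}\log D)$ nodes suffice for constant relative error. Estimating all $D$ counts by pure summation protocols with basic composition needs a number of nodes at least linear in $D$.
\end{example}

\begin{example}[Distinct Elements]
The number of distinct inputs changes by at most one when one input is replaced. Adding two-sided geometric noise and clamping to $\{0,\dots,N\}$ is therefore $\varepsilon$-DP. Theorem~\ref{thm:dp} yields a pure shuffle protocol of polynomial cost whose error is $O(1/\varepsilon)$ with probability $0.98$, independently of $N$ and $b$.
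\end{example}

\begin{example}[Learning]
For constant privacy and accuracy, every finite concept class $\mathcal C$ can be learned in the central model under pure privacy from $O(\log|\mathcal C|)$ examples \cite{KLNRS}. The learner is symmetric, so the same sample complexity holds in the shuffle model. No claim of efficiency is made here.
\end{example}

\subsection{The Gaussian Multiple-Access Channel}
Suppose now, as in \cite{GBS}, that the FC receives the sum of real transmit symbols plus independent Gaussian noise of variance $\sigma^2$, and that each node has power $P>0$.

\begin{corollary}
Theorems~\ref{thm:function} and~\ref{thm:dp} hold over the Gaussian multiple-access channel with unchanged privacy and an additional error probability $\beta'\in(0,1)$. It suffices to use the channel $dT$ times, where
\[
T=\bigl\lceil8L^2(\sigma^2/P)\ln(2d/\beta')\bigr\rceil.
\]
\end{corollary}
\begin{proof}
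A node sends each count $z$ as $T$ copies of $\sqrt P\,z/L$, which respects the power constraint. The FC averages, rescales, and rounds. The effective noise has variance $L^2\sigma^2/(TP)$, so each of the $d$ coordinates is wrong with probability at most $2\exp(-TP/(8L^2\sigma^2))\le\beta'/d$. The received signal is the output of a fixed channel with input $Y(\ve s)$, which preserves privacy.
\end{proof}

\subsection{Discussion of the Results}
Consider any task on finite alphabets whose success criterion does not depend on the order of the inputs. A central mechanism for it can be symmetrized by permuting its inputs at random. By Theorem~\ref{thm:dp}, the supremum of the worst-case success probability under $\varepsilon$-DP is therefore the same in the central and the shuffle model. Any separation between the two must limit communication or demand a further property.

The protocols are explicit. Given the branching programs, $\varphi$ runs in expected polynomial time and $\psi$ in polynomial time. The polynomials have high degree and were not optimized. For mechanisms without small branching programs, the cost may be exponential.

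Privacy is guaranteed against the FC when all $N$ nodes take part. It fails if a coordinator shares its labels with the FC, and nothing is claimed when nodes drop out. In view of \cite{BCJM,CU}, Theorem~\ref{thm:dp} cannot hold for protocols that must tolerate the loss of a constant fraction of the nodes.

\section{Conclusion}\label{sec:conclusion}
Every symmetric function has a randomized nomographic representation in which the sum reveals the function value and, up to an exponentially small change of every likelihood ratio, nothing else. As a consequence, the shuffle model matches the central model under pure differential privacy, with the same privacy parameter and without identities or shared randomness. The same holds for a Gaussian multiple-access channel. It remains open how few messages per node suffice, and whether polynomial cost is possible for every mechanism that runs in polynomial time.

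\appendix
\subsection{Proof of Lemma~\ref{lem:gate}}\label{app:gate}
Write $x=(m_0,m_1,c)$. Let $R=8192\mu$ and $k=\mu+\lceil\log_2R\rceil$. Let $\nu$ be the least integer with $2k\,3^{-\nu}\le1/4$.

\emph{Step 1: A leaky gate.} The offering node draws uniform bits $r_1,\dots,r_k$ subject to $\bigoplus_jr_j=m_0$. The choosing node draws uniform bits $c_1,\dots,c_k$ subject to $\bigoplus_jc_j=c$. Each sends $2k$ blocks in $\F_3^\nu$, indexed by $(j,e)\in\{1,\dots,k\}\times\{0,1\}$. The offering node sends zero in block $(j,e)$ if $r_j\oplus e(m_0\oplus m_1)=1$. The choosing node sends zero if $c_j=e$. All other blocks are independent and uniform.

Let $W_x$ be the law of the sum, and put $h_j=r_j\oplus c_j(m_0\oplus m_1)$. Call block $(j,e)$ \emph{flagged} if $e=c_j$ and $h_j=1$. Given the $r_j$ and $c_j$, the flagged blocks of the sum are zero and the others are independent and uniform.

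Given $(c_j)$, the string $h=(h_j)$ is uniform among the strings of parity $m_c$. In particular, $h$ is independent of $(c_j)$, and the number of flagged blocks has parity $m_c$. Let $\hat m(G)$ be the parity of the number of zero blocks in a vector $G$. An unflagged block is zero with probability $3^{-\nu}$, so $\hat m$ errs with probability at most $1/4$. Hence
\begin{equation}\label{eq:corr}
(-1)^{m_c}\sum_GW_x(G)(-1)^{\hat m(G)}\ge\tfrac12.
\end{equation}

The flags are determined by $h$ and by the bits $c_j$ with $h_j=1$. If $h\ne1^k$, these bits are independent and uniform. The contribution of the event $h\ne1^k$ to $W_x$ thus depends only on $m_c$. The event $h=1^k$ has probability at most $2^{1-k}$, and on it the flags are the blocks $(j,c_j)$, with $(c_j)$ uniform on one parity class. Let $\Lambda$ be the law obtained by drawing $(c_j)$ uniformly from all of $\{0,1\}^k$, setting the blocks $(j,c_j)$ to zero, and filling the others uniformly. The contribution of $h=1^k$ lies between $0$ and $2^{1-k}\cdot2\Lambda$. For inputs $x,x'$ with the same selected bit, it follows that
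\begin{equation}\label{eq:leak}
|W_x(G)-W_{x'}(G)|\le2^{2-k}\Lambda(G)\quad\text{for all }G.
\end{equation}

\emph{Step 2: Hiding the leakage.} In a \emph{trial}, each node sends a vector as in Step~1 together with one extra symbol of $\F_3$. Each node independently \emph{jams} with probability $1/2$.
\begin{itemize}
\item A jamming offering node sends a sample of $\Lambda$, and a jamming choosing node sends zero. In both cases the extra symbol is uniform.
\item A node that does not jam draws a uniform decoy from its input set and encodes the decoy as in Step~1. Its extra symbol is $0$ if the decoy equals its true input, and uniform otherwise.
\end{itemize}

Let $(G,\theta)$ be the sum and $T_x$ its law. The law $V$ of $G$ alone does not depend on $x$. With probability $p=\frac14\cdot\frac14\cdot\frac12=\frac1{32}$, neither node jams and both decoys are correct. In that case $G\sim W_x$ and $\theta=0$. In every other case $\theta$ is uniform and independent of $G$. Therefore
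\begin{equation}\label{eq:trial}
T_x(G,\theta)=\tfrac13V(G)+p\,W_x(G)\bigl(\ind\{\theta=0\}-\tfrac13\bigr).
\end{equation}
Both nodes jam with probability $1/4$, so $T_x(G,\theta)\ge\Lambda(G)/12$ for every $x$. If $x,x'$ have the same selected bit, then \eqref{eq:leak} and \eqref{eq:trial} give
\[
|T_x-T_{x'}|\le\tfrac23\cdot\tfrac1{32}\cdot2^{2-k}\Lambda=2^{-k}\,\frac{\Lambda}{12}\le2^{-k}\min\{T_x,T_{x'}\}
\]
pointwise. Hence $T_x\approx_{2^{-k}}T_{x'}$.

\emph{Step 3: Repetition.} The gate consists of $R$ independent trials, so $d_0=R(2k\nu+1)$. Inputs with the same selected bit give laws that are $\approx_{R2^{-k}}$, and $R2^{-k}\le2^{-\mu}$. Take $R_m$ to be the law for any one input with selected bit $m$.

For decoding, consider the statistic
\[
X=(-1)^{\hat m(G)}\bigl(\ind\{\theta=0\}-\tfrac13\bigr)\in[-\tfrac23,\tfrac23].
\]
The first term of \eqref{eq:trial} contributes nothing to its mean, and $\sum_\theta(\ind\{\theta=0\}-\frac13)^2=\frac23$. By \eqref{eq:corr}, $(-1)^{m_c}\mathbb E X\ge\frac23\cdot p\cdot\frac12=\frac1{96}$. The decoder outputs $0$ if the sum of the $R$ statistics is positive, and $1$ otherwise. By Hoeffding's inequality, it errs with probability at most
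\[
\exp\bigl(-2R\,(1/96)^2/(4/3)^2\bigr)=e^{-R/8192}\le2^{-\mu}.
\]
This proves the lemma.

\subsection{Proof of Lemma~\ref{lem:field}}\label{app:field}
Use $J=2N(\lambda+1)$ rounds, and put $\mu=\lambda+\lceil\log_2(Jnw)\rceil$. This fixes $d_1$. Let $\kappa$ be the least integer with $4d_1\,3^{-\kappa/2}\le2^{-\mu}$. The total dimension is $J(N^2+N^2d_1\kappa+d_1)$, which is polynomial in the stated parameters.

Fix one round and condition on the addresses of all nodes. We show that the observation is $\approx_{nw2^{-\mu}}$ to a law that depends only on the addresses and on $f(\ve s)$.

\emph{Case 1: Two nodes share an address.} Call them nodes $1$ and $2$. Condition on all inner vectors, on the keys of the other nodes, and on the sum of the keys of nodes $1$ and $2$. This fixes the first two parts of the observation, whose joint law does not depend on $\ve s$. The keys of node $1$ remain independent and uniform.

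Each coordinate of the masked inner sum is now a constant plus $\kappa$ independent terms of the form
\[
v^2+(\sigma-v)^2=2v^2-2\sigma v+\sigma^2,
\]
with $\sigma\in\F_3$ fixed and $v\in\F_3$ uniform. For such a term $X$, the quadratic Gauss sum gives $|\mathbb E\,\omega^{X}|=|\mathbb E\,\omega^{2X}|=3^{-1/2}$. By Fourier inversion, the coordinate takes each value with a probability in the interval $\frac13(1\pm2\cdot3^{-\kappa/2})$. Different coordinates use independent keys. Since $|\ln(1+x)|\le2|x|$ for $|x|\le1/2$, the masked inner sum is $\approx_{2^{-\mu}}$ to the uniform law. Averaging over the conditioning gives a reference law that does not depend on $\ve s$.

In the remaining cases the addresses are distinct. The total mask is then a function of the summed key table, and this table is independent of the inner vectors. So the observation is obtained from the unmasked inner sum by a channel that depends only on the addresses, and it suffices to study that sum. We use the fact that any $N-1$ vectors $(1,\xi_j,\dots,\xi_j^{N-2})$ with distinct $j$ form a basis of $\mathbb K^{N-1}$.

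\emph{Case 2: Distinct addresses, no coordinator.} Part (a) is zero. Each field of part (b) is zero or uniform, according to the addresses. Every $k\ge1$ has at least $N-1$ outsiders, so by \eqref{eq:vdm} part (c) is uniform and independent of the rest. The law does not depend on $\ve s$.

\emph{Case 3: Distinct addresses, one coordinator.} Let $y$ have the block $(1,s_i)$ at the address of node $i$ and zero blocks at the vacant addresses. Since $f$ is symmetric, $g(y)=f(\ve s)$. Condition further on all labels.

Part (a) shows the labels of block $0$ of $y$. If $k\ge1$ is vacant, part (b) shows the labels of block $k$ of $y$. This address has $N-1$ outsiders, so its portion of part (c) is uniform. If $k$ is occupied, its field in part (b) is uniform. Its portion of part (c) consists of the gate sums, placed in the last coordinates, plus the independent noise \eqref{eq:vdm} of $N-2$ outsiders.

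There are at most $nw$ gates, and they use independent coins. By Lemma~\ref{lem:gate}, each sum of a gate at an occupied address may be replaced by a sample of $R_m$ at a cost of $2^{-\mu}$, where $m$ is the corresponding bit of $K(y)$. After these replacements, the inner sum is the output of a channel that has input $K(y)$ and depends only on the addresses. Now average over the labels. By Theorem~\ref{thm:garble}, the law of $K(y)$ depends only on $g(y)=f(\ve s)$. This proves the claim for one round.

The addresses are independent of $\ve s$, so the claim persists after averaging over them. For $J$ independent rounds, the total loss is at most $Jnw2^{-\mu}\le2^{-\lambda}$.

\emph{Decoding.} The sum of the unit vectors has exactly $N$ nonzero entries if and only if the addresses are distinct. The FC therefore recognizes Case~3, and in that case it knows the occupied addresses. It takes the first such round and removes the masks. For an occupied $k\ge1$, write
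\[
\prod_{j}(t-\xi_j)=\sum_{e=0}^{N-2}p_et^e,\qquad p_{N-2}=1,
\]
where $j$ runs over the addresses of the $N-2$ outsiders. The functional $(z_0,\dots,z_{N-2})\mapsto\sum_ep_ez_e$ annihilates their noise and maps $(0,\dots,0,x)$ to $x$. The FC thus obtains the gate sums. It decodes them, assembles $K(y)$ with the help of parts (a) and (b), and computes $g(y)$.

The addresses are distinct with probability at least $1-\binom N2/N^2\ge1/2$. Given this, address $0$ is occupied with probability $1/N$. So Case~3 occurs in no round with probability at most $e^{-J/(2N)}\le2^{-\lambda-1}$. Some gate of the chosen round is decoded wrongly with probability at most $nw2^{-\mu}\le2^{-\lambda-1}$. This proves the lemma.

\subsection{Proof of Lemma~\ref{lem:lattice}}\label{app:lattice}
Let $\gamma=2^{-\mu}/(2N)$, and let $a$ be the least positive integer with
\[
\eta:=(4/\gamma)^N(6aN+1)\,e^{-a}\le2^{-\mu-4}.
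\]
Then $a=O(N(\mu+\log N))$. With $H_k(t)=H(\omega^kt)$, equation \eqref{eq:shape} reads
\begin{equation}\label{eq:fourier}
\tilde\pi_c=\gamma B+(1-\gamma)\sum_{k=0}^2\omega^{-kc}H_k.
\end{equation}
Since $|H_k(1)|=16^{-a}$ for $k\ne0$, the mass of $\tilde\pi_c$ differs from $1$ by at most $2\cdot16^{-a}$. In particular it exceeds $1/2$. Hence $Z_i\not\equiv c_i$ has probability at most $2\gamma$, and the first claim follows by a union bound.

\emph{The main term.} Expand $\prod_i\tilde\pi_{c_i}$ by \eqref{eq:fourier}. Give $B$ the index $0$ and $H_k$ the index $k$. The terms whose $N$ factors all have the same index add up to
\[
\tilde C_c=\bigl(\gamma B+(1-\gamma)H\bigr)^N+(1-\gamma)^N\sum_{k=1}^2\omega^{-kc}H_k^N.
\]
This depends only on $c=\sum_ic_i$. The coefficient of $t^z$ in the last sum is $H^N[z]\,(3\cdot\ind\{z\equiv c\}-1)\ge-H^N[z]$. Therefore
\begin{equation}\label{eq:floor}
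\tilde C_c[z]\ge\gamma^NB^N[z]\quad\text{for all }z.
\end{equation}

\emph{The other terms.} There are at most $4^N$ of them. Each is a scalar of modulus at most one times a product $\Pi$ of $N$ polynomials from $\{B,H_0,H_1,H_2\}$, two of which have different indices. We claim that
\begin{equation}\label{eq:cross}
|\Pi[z]|\le(NL+1)\,e^{-a}B^N[z]\quad\text{for all }z.
\end{equation}

Up to a scalar of modulus one, a factor of index $k$ equals $A(t)\,((1+\omega^kt)/2)^{4a}$. Here $A(t)=t^a$ for $H_k$, and $A(t)=((1+t)/2)^{2a}$ for $B$. For $k\ne k'$, all three coefficients of $(1+\omega^kt)(1+\omega^{k'}t)$ have modulus one. Choose two factors of $\Pi$ with different indices. At least one of them has $A(t)=t^a$. Replace the product of their second parts by $((1+t+t^2)/4)^{4a}$, and replace $\omega^k$ by $1$ in all other factors. The resulting polynomial $\bar\Pi$ satisfies $|\Pi[z]|\le\bar\Pi[z]$ for all $z$.

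For $\tau>0$, put $u=4\tau/(1+\tau)^2\in(0,1]$. Then
\[
\tau=u\Bigl(\frac{1+\tau}2\Bigr)^2,\qquad
\frac{1+\tau+\tau^2}4=\Bigl(1-\frac u4\Bigr)\Bigl(\frac{1+\tau}2\Bigr)^2.
\]
In particular $H(\tau)\le B(\tau)$, and
\[
\frac{\bar\Pi(\tau)}{B(\tau)^N}\le u^a\Bigl(1-\frac u4\Bigr)^{4a}\le(ue^{-u})^a\le e^{-a}.
\]
For $0<z<NL$, take $\tau=z/(NL-z)$. The number $B^N[z]\tau^z/B(\tau)^N$ is the probability that a binomial variable with $NL$ trials and mean $z$ equals its mode $z$. It is thus at least $1/(NL+1)$. Together with $\bar\Pi[z]\tau^z\le\bar\Pi(\tau)$, this gives \eqref{eq:cross}. For $z=0$ and $z\ge NL$ we have $\Pi[z]=0$, because some factor is an $H_k$, whose degrees lie between $a$ and $5a$.

\emph{Conclusion.} By \eqref{eq:floor} and \eqref{eq:cross}, each coefficient of $\prod_i\tilde\pi_{c_i}$ differs from $\tilde C_c[z]$ by at most $\eta\,\tilde C_c[z]$. Hence $\prod_i\tilde\pi_{c_i}\approx_{2\eta}\tilde C_c$. Normalizing the $N$ factors costs at most $4N\,16^{-a}\le\eta$, so $\sum_iZ_i\approx_{3\eta}\tilde C_c$. Let $C_c$ be the law of the sum for the symbols $(c,0,\dots,0)$. Then $\sum_iZ_i\approx_{6\eta}C_c$, and $6\eta\le2^{-\mu}$. This proves the lemma.

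\subsection{Proof of Theorem~\ref{thm:dp}}\label{app:dp}
We first create slack in the privacy parameter by mixing with the uniform law, a standard device (see, e.g., \cite{BV}). Let $\gamma$ be the power of two in $(\beta/6,\beta/3]$, and define
\begin{align*}
M_\gamma(z|\ve s)&=(1-\gamma)M(z|\ve s)+\gamma2^{-\ell},\\
\Delta&=(1-e^{-\varepsilon})\gamma2^{-\ell}.
\end{align*}
If $\ve s$ and $\ve s'$ differ in one entry, then
\begin{align*}
M_\gamma(z|\ve s)&\le e^\varepsilon M_\gamma(z|\ve s')-(e^\varepsilon-1)\gamma2^{-\ell}\\
&\le e^\varepsilon(1-\Delta)M_\gamma(z|\ve s'),
\end{align*}
because $M_\gamma(z|\ve s')\le1$. So $M_\gamma$ is $(\varepsilon-\Delta)$-DP.

Let $F$ be a $\delta$-sampler that satisfies \eqref{eq:delta}. Node $i$ appends to its input a uniform string $r_i$ of $\rho+\log_2(1/\gamma)+\ell$ bits. Split $\bigoplus_ir_i$ into three parts $r,r',r''$ of these lengths. Define a function $f$ of the pairs $(s_i,r_i)$ by
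\[
f=\begin{cases}r''&\text{if $r'$ is all zero},\\ F(\operatorname{sort}(\ve s),r)&\text{otherwise}.\end{cases}
\]
This function is symmetric. Sorting and parity have polynomial size, and branching programs compose with a polynomial loss, so the size of $f$ is polynomial in the stated parameters.

Let $\tilde M(\ve s)$ be the law of $f$ over the choice of the $r_i$. Since $M$ is symmetric, $d_{\mathrm{TV}}(\tilde M(\ve s),M_\gamma(\ve s))\le\delta$. Both laws give every output a probability of at least $\gamma2^{-\ell}$. By \eqref{eq:delta} and $\gamma>\beta/6$, we have $\delta2^\ell/\gamma\le\Delta/4$. Hence $\tilde M(\ve s)\approx_{\Delta/4}M_\gamma(\ve s)$.

Apply Theorem~\ref{thm:function} to $f$ with the least $\lambda$ such that $2^{-\lambda}\le\Delta/4$. Then $\lambda=O(\ell+\log(2/\beta)+\log(1+1/\varepsilon))$, which gives the bound on the cost. Averaging over the $r_i$ and using Lemma~\ref{lem:rules},
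\[
Y(\ve s)\approx_{\Delta/4}\sum_z\tilde M(z|\ve s)Q_z\approx_{\Delta/4}\sum_zM_\gamma(z|\ve s)Q_z.
\]
The last expression is a fixed channel applied to $M_\gamma(\ve s)$, so it is $(\varepsilon-\Delta)$-DP. For neighboring inputs we conclude that $Y(\ve s)\approx_\alpha Y(\ve s')$ with
\[
\alpha=\frac\Delta2+(\varepsilon-\Delta)+\frac\Delta2=\varepsilon.
\]
Finally, the distance between the output law and $M(\ve s)$ is at most $2^{-\lambda}+\delta+\gamma\le3\gamma\le\beta$. This proves the theorem.

\end{document}
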